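\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\snr}{\mathsf{snr}}
\newcommand{\mmse}{\mathrm{mmse}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Trc}{\mathrm{Tr}}
\newcommand{\cov}{\mathbf{Cov}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\title{An Optimal Complement to the Single-Crossing Point Property of the MMSE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper asks how large the minimum mean square error (MMSE) of an $n$-dimensional input in Gaussian noise can be when its value at a higher signal-to-noise ratio (SNR) is known. The D-bound of Dytso \emph{et al.} answers with a slope bound of order $n$, recently lowered to $\sqrt n$ by Gao and Jiao. Neither slope bound depends on the value of the MMSE.

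We determine the largest slope, up to universal constants, in every dimension and at every value of the MMSE. If $\snr\cdot\mmse$ is at distance $e^{-L}$ from $\{0,1\}$, its largest rate of decrease in $\log\snr$ has order $e^{-L}(L+\sqrt{nL})$, and the constant tends to one as $L/n\to\infty$. Under a power constraint we find the order of the width of the phase transition, uniformly in the length and the tolerances. For every fixed $n$ we also find the exact asymptotics of the max-MMSE problem as the disturbance vanishes. The exponent is the ratio of the two SNRs, and the constant is determined by the kissing number of $\mathbb R^n$. For $n=1$, an explicit bound valid at every disturbance level comes within a factor $1.061$ of this limit.
\end{abstract}

\section{Introduction}
Let $\X\in\mathbb R^n$ be observed through the channel
\begin{equation}
\Y=\sqrt{\snr}\,\X+\Z,
\end{equation}
where $\Z\sim\mathcal N(\mathbf 0,\mathbf I)$ is independent of $\X$, and let
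\[
\mmse(\X,\snr):=\tfrac1n\E\big|\X-\E[\X|\Y]\big|^2 .
\]
When a transmission also reaches an unintended receiver at SNR $\snr_0$, the interference which that receiver cannot remove is $\mmse(\X,\snr_0)$. To understand what a limit on this quantity costs at other SNRs, Dytso \emph{et al.}~\cite{D} posed the following problem.

\begin{definition}[max-MMSE problem]
For $\beta\in[0,1]$,
\begin{align}
&\M_n(\snr,\snr_0,\beta):=\sup_{\X}\ \mmse(\X,\snr),\notag\\
&\text{s.t. }\ \E|\X|^2\le n\quad\text{and}\quad\mmse(\X,\snr_0)\le\frac{\beta}{1+\beta\snr_0}.\label{eq:constraints}
\end{align}
\end{definition}
A Gaussian input is optimal for $\snr\ge\snr_0$. We therefore assume throughout that
\[
\theta:=\snr/\snr_0\in(0,1).
\]

\subsection{Notation}
Logarithms are natural, $|\cdot|$ is the Euclidean norm, and $\|\cdot\|_q$ is the $L^q$ norm of a random variable. The standard Gaussian density is $\phi$, and $Q_N(r):=\Prob[\chi^2_N>r]$. Unless stated otherwise, $c$ and $C$ are positive universal constants that may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$. The kissing number $\tau_n$ is the largest number of unit vectors in $\mathbb R^n$ with pairwise distances at least one. Our upper bounds are trivial for constant inputs, which we exclude from their proofs.

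\subsection{On Presentation of Results}
For an SNR value $\gamma>0$ we use the normalized quantities
\[
U(\X,\gamma):=\gamma\,\mmse(\X,\gamma),\qquad D(\X,\gamma):=(1+\gamma)\,\mmse(\X,\gamma).
\]
Every nonconstant input has $0<U<1$, and $D\le1$ under the power constraint. The speed of a transition is measured by
\[
\nu(\X,\gamma):=-\gamma\,\partial_\gamma U(\X,\gamma).
\]
Widths on the $\log\snr$ scale will be compared with
\[
\omega_n(\eps):=\log\Big(1+\sqrt{\tfrac1n\log\tfrac1\eps}\Big).
\]

\section{Past Work and Paper Contributions}
The starting point is the formula for the derivative of the MMSE.

\begin{prop}[\cite{GWSV,BPPS}]\label{prop:der}
For any $\X$ and $\gamma>0$,
$-\partial_\gamma\mmse(\X,\gamma)=\frac1n\E\,\Trc\,\cov^2(\X|\Y)$.
\end{prop}

By Jensen's inequality the right side is at least $\mmse^2$. This gives the single-crossing point property (SCPP):
\begin{equation}\label{eq:scpp}
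\gamma\mapsto 1/\mmse(\X,\gamma)-\gamma\quad\text{is nondecreasing}.
\end{equation}
In particular $\gamma/U$ and $\gamma(1-U)$ are nondecreasing, and so is $(1+\gamma)(1-D)$ under the power constraint. The main theorem of~\cite{D} is a bound in the other direction.

\begin{prop}[D-bound {\cite[Theorem 1]{D}}]
For any $\X$,
\begin{equation}\label{eq:D}
\mmse(\X,\snr)\le\mmse(\X,\snr_0)+k_n\Big(\frac1\snr-\frac1{\snr_0}\Big),\qquad k_n\le n+2.
\end{equation}
If $\E|\X|^2\le n$, the right side may be lowered by $\int_\snr^{\snr_0}\gamma^{-2}(1+\gamma)^{-2}d\gamma$.
\end{prop}

In differential form, \eqref{eq:D} reads $\nu+U\le k_n$. It shows that the jump of $\M_\infty$ at $\snr_0$, from $1/(1+\snr)$ to $\beta/(1+\beta\snr)$~\cite{BS}, is spread over a width of order at least $1/n$. A change of measure improved this to $1/\sqrt n$ in~\cite{MMPE}. The closest work to ours is that of Gao and Jiao~\cite[Proposition 5.1]{GJ}, who showed that the best $k_n$ has order $\sqrt n$. They also showed that, with probability $1-e^{-L}$, the conditional mean is analytic in the noise level within a relative radius of order $1/(L+\sqrt{nL})$.

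No choice of $k_n$ can describe the two ends of the transition. The right side of \eqref{eq:D} does not vanish with the disturbance, and it does not say how close the MMSE can come to its largest value. The second question concerns how fast Fisher information can decay under the heat flow. For $n=1$ this is controlled by log-convexity~\cite{LNW}, but log-convexity fails for every $n\ge2$~\cite{ZFGW}.

For a fixed scalar constellation, Alvarado \emph{et al.}~\cite{ABAK} expressed the high-SNR MMSE through the sum of $\sqrt{p_ip_j}$ over nearest neighbors. The same sum appears below. In our problem the input is arbitrary and changes with the constraint, so its discrete structure has to be proved.

\subsection{Contributions and Paper Outline}
Section~\ref{sec:main} states the results:
\begin{itemize}
\item Theorem~\ref{thm:slope} gives the optimal order of the slope for every $n$ and every value of the MMSE.
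\item Theorem~\ref{thm:sphere} is an explicit replacement for \eqref{eq:D}, with the exact exponent in a large-deviation range.
\item Theorem~\ref{thm:width} gives matching bounds on the width of the transition of $\M_n$.
\item Theorem~\ref{thm:kiss} gives the exact asymptotics of $\M_n$ as $\beta\to0$, for every $n$.
\item Theorem~\ref{thm:scalar} is a nonasymptotic version of that formula for $n=1$.
\end{itemize}
Section~\ref{sec:der} studies the derivative of the MMSE and proves Theorems~\ref{thm:slope}, \ref{thm:sphere} and~\ref{thm:scalar}. The longer arguments are in the appendices.

\section{Main Results}\label{sec:main}
\subsection{Upper bounds for arbitrary inputs}
The largest slope available at level $u\in(0,1)$ is
\[
K_n(u):=\lim_{\delta\downarrow0}\ \sup\{\nu(\X,\gamma):\ |U(\X,\gamma)-u|\le\delta\},
\]
where $\X$ ranges over all random vectors in $\mathbb R^n$.

\begin{theorem}[Optimal D-bound]\label{thm:slope}
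Let $n\ge1$, $u\in(0,1)$, $\bar u=\min(u,1-u)$ and $L=\log(1/\bar u)$. Then
\begin{equation}\label{eq:main}
c\,\bar u\,\big(L+\sqrt{nL}\big)\ \le\ K_n(u)\ \le\ \bar u\,\big(L+C\sqrt{nL}\big).
\end{equation}
Moreover, $K_n(u)=(1+o(1))\,\bar uL$ as $L/n\to\infty$.
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:pf1}.\end{IEEEproof}

Maximizing over $u$ recovers the order $\sqrt n$ of~\cite{GJ}. The estimate behind the range $u\le1/2$ can be integrated with explicit constants.

\begin{theorem}[Sphere bound]\label{thm:sphere}
For any $n$ and any $\X$,
\begin{equation}\label{eq:sphere}
U(\X,\snr)\le\theta^{-2}\,Q_{n+2}\Big(\theta\,Q_{n+2}^{-1}\big(U(\X,\snr_0)\big)\Big).
\end{equation}
Let $\mathsf E(\rho)=\frac12(\rho-1-\log\rho)$. For fixed $1<\theta\rho<\rho<2$ and $n\to\infty$, this bound has the exact exponent:
\begin{equation}\label{eq:ld}
\sup\big\{U(\X,\snr):\ U(\X,\snr_0)\le e^{-n\mathsf E(\rho)}\big\}=e^{-n\mathsf E(\theta\rho)+o(n)}.
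\end{equation}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:pf2}.\end{IEEEproof}

\subsection{max-MMSE problem: width of the phase transition}
\begin{theorem}\label{thm:width}
Let $n\ge1$ and $1\le\snr<\snr_0$. Suppose that $\eps_0:=\frac{(1+\snr_0)\beta}{1+\beta\snr_0}$ and $\eps_1$ belong to $(0,\frac14]$. Then
\begin{align}
\log\frac{\snr_0}{\snr}\le c\,\omega_n(\eps_0\eps_1)&\ \Longrightarrow\ \M_n(\snr,\snr_0,\beta)\le\frac{1-\eps_1}{1+\snr},\label{eq:wconv}\\
\log\frac{\snr_0}{\snr}\ge C\,\omega_n(\eps_0\eps_1)&\ \Longrightarrow\ \M_n(\snr,\snr_0,\beta)\ge\frac{1-\eps_1}{1+\snr}.\label{eq:wach}
\end{align}
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:width}.\end{IEEEproof}

Fix $\snr,\snr_0,\beta$ in this range and take $\eps_1=e^{-an}$, first with $a$ small and then with $a$ large. This gives the rate at which $\M_n$ converges to $\M_\infty$:
\[
\frac1{1+\snr}-\M_n(\snr,\snr_0,\beta)=e^{-\Theta(n)}.
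\]
The gap is positive for every finite $n$. Thus the left edge of the transition, denoted by $\snr_L$ in~\cite{D}, has to be defined with a tolerance $\eps_1$.

\subsection{max-MMSE problem: small disturbance}
\begin{theorem}\label{thm:kiss}
Fix $n\ge1$ and $0<\snr<\snr_0$. As $\beta\to0$,
\begin{equation}\label{eq:kiss}
\M_n(\snr,\snr_0,\beta)=\frac{1+o(1)}{\sqrt\theta}\Big(\frac{\pi\,\tau_n}{2n\,\snr_0}\Big)^{\frac{1-\theta}2}\beta^{\theta}.
\end{equation}
An asymptotically optimal input has one atom at the origin and $\tau_n$ equally likely atoms on a scaled kissing configuration.
\end{theorem}
\begin{IEEEproof}See Appendix~\ref{app:kiss}.\end{IEEEproof}

An exact solution of the max-MMSE problem in dimension $n$ would therefore determine $\tau_n$. For $n=1$, where $\tau_1=2$, a bound of the same form holds without taking a limit.

\begin{theorem}\label{thm:scalar}
For any scalar $X$ with $\E X^2\le1$,
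\begin{equation}\label{eq:scalar}
\mmse(X,\snr)\le\frac1{\sqrt\theta}\Big(\frac{9\pi}{8\,\snr_0}\Big)^{\frac{1-\theta}2}\mmse(X,\snr_0)^\theta.
\end{equation}
\end{theorem}
\begin{IEEEproof}See Section~\ref{sec:pf5}.\end{IEEEproof}

By \eqref{eq:kiss}, the exponent in \eqref{eq:scalar} is optimal, and the constant is optimal to within a factor $(9/8)^{(1-\theta)/2}<1.061$. For example, with $\snr_0=5$, $\beta=0.01$ and $\snr=4$, the D-bound gives about $0.158$, whereas \eqref{eq:scalar} gives $\M_1\le0.027$.

\section{Properties of the First Derivative of MMSE}\label{sec:der}
Fix $\gamma>0$, let $p$ be the density of $\Y=\sqrt\gamma\,\X+\Z$, and put
\[
S=|\Z|^2,\quad m=\E[\Z|\Y],\quad s=\E[S|\Y],\quad w=s-n,\quad v=s-|m|^2,\quad J=\E|m|^2.
\]
Then $\nabla p/p=-m$, $\Delta p/p=w$, $\E v=nU$ and $J=n(1-U)$.

Any derivative of $p$, divided by $p$, is the conditional expectation of a polynomial in $\Z$ and has moments of all orders. This justifies the integrations by parts below, with no assumption on $\X$. We also use the tail estimate
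\begin{equation}\label{eq:tail}
\E e^{|m|^2/4}\le\E e^{S/4}=2^{n/2}.
\end{equation}

\begin{prop}\label{prop:id}
For any $\X$,
\begin{align}
n\nu&=\E w^2-\tfrac12\E[w|m|^2]-J\label{eq:id1}\\
&=\E v+\tfrac12\E[wv]-\tfrac12\E\,\mathrm{Var}(S|\Y).\label{eq:id2}
\end{align}
\end{prop}
\begin{IEEEproof}
The matrix $H=\nabla^2\log p=\cov(\Z|\Y)-\mathbf I$ has trace $w-|m|^2$. Two integrations by parts give
\[
\E\,\Trc H^2=-\int\big\langle\nabla p,\nabla(\tfrac12|m|^2+\Trc H)\big\rangle=\E\big[w(w-\tfrac12|m|^2)\big].
\]
By Proposition~\ref{prop:der}, $n(\nu+U)=\E\,\Trc(\mathbf I+H)^2=n-2J+\E\,\Trc H^2$, which is \eqref{eq:id1}. For \eqref{eq:id2}, substitute $|m|^2=n+w-v$, $\E w=0$ and $\E w^2=2n-\E\,\mathrm{Var}(S|\Y)$.
\end{IEEEproof}

The second identity is useful when the MMSE is small.

\begin{prop}\label{prop:low}
Let $T\sim\chi^2_{n+2}$ have density $f$. For $r=Q_{n+2}^{-1}(u)$ define
\[
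I(u):=\tfrac12\E[T-n-2;\,T>r]=rf(r).
\]
Then $\nu\le I(U)+2U$ for any $\X$.
\end{prop}
\begin{IEEEproof}
Take $u=U$. Since $0\le v\le s$ and $x\mapsto x(x-r)^+$ is convex on $[0,\infty)$,
\[
\E[v(s-r)]\le\E[s(s-r)^+]\le\E[S(S-r)^+]=n\,\E(T-r)^+.
\]
Hence \eqref{eq:id2} gives $\nu\le U+\frac12(r-n)U+\frac12\E(T-r)^+=I(U)+2U$.
\end{IEEEproof}

When $U$ is close to one we need a bound proportional to $J$. The next result takes the place of log-convexity.

\begin{prop}\label{prop:high}
If $J=ne^{-L}$ with $L\ge\log2$, then
\[
\E w^2\le(L+C\sqrt{nL})\,J,\qquad\big|\E[w|m|^2]\big|\le C\sqrt{nL}\,J.
\]
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:high}.\end{IEEEproof}

The matching examples come from lattices. For a lattice $\Lambda\subset\mathbb R^n$ put
\[
U(\Lambda,\gamma):=1-\tfrac1n\E|m_\Lambda|^2,\qquad m_\Lambda:=\E[\Z\,|\,\Z\bmod\sqrt\gamma\Lambda].
\]
Let $\X_k$ be uniform on the lattice points whose coordinates in a fixed basis lie in $\{1,\dots,k\}$. The distance of $\X_k$ from the boundary of this box tends to infinity in probability, so $m-m_\Lambda\to0$ in probability. Both vectors are bounded in $L^4$. Therefore $U(\X_k,\gamma)\to U(\Lambda,\gamma)$ for every $\gamma$.

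\begin{prop}\label{prop:lattice}
For $n\ge1$, $0<\eps\le\frac14$ and $t\ge C\omega_n(\eps)$, there is a lattice with $U(\Lambda,e^t)\le\eps$ and $U(\Lambda,e^{-t})\ge1-\eps$.
\end{prop}
\begin{IEEEproof}See Appendix~\ref{app:lattice}.\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:slope}}\label{sec:pf1}
\emph{Upper bound.} For $U\ge1/2$, combine \eqref{eq:id1} with Proposition~\ref{prop:high}. For $U=e^{-L}\le1/2$ and $0<\lambda<1/2$, Jensen's inequality gives
\[
\lambda\,\E[T-n-2\,|\,T>r]\le L+\log\E e^{\lambda(T-n-2)}\le L+\frac{(n+2)\lambda^2}{1-2\lambda}.
\]
Optimizing $\lambda$ yields $I(U)\le U(L+\sqrt{(n+2)L})$. Now apply Proposition~\ref{prop:low}.

\emph{Lower bound.} Mix two input laws after translating one of them far away. As the translation grows, the output identifies the component with probability tending to one. By Proposition~\ref{prop:der} and the bounded moments of $\Z$, the pair $(U,\nu)$ tends to the corresponding convex combination. A constant input has $(U,\nu)=(0,0)$, and Gaussian inputs of growing variance approach $(1,0)$. Hence any attained pair $(U,\nu)$ satisfies
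\begin{equation}\label{eq:mix}
\frac{K_n(u)}u\ge\frac\nu U\ \text{ if }U\ge u,\qquad\frac{K_n(u)}{1-u}\ge\frac\nu{1-U}\ \text{ if }U\le u.
\end{equation}

Let $u\le1/2$. Proposition~\ref{prop:lattice} with $\eps=u/4$ provides an input for which $U$ falls from above $3/4$ to below $u$ while $\log\gamma$ increases by at most $C\sqrt{L/n}$. Apply the mean value theorem to $\log U$, up to the first time that $U=u$. It gives a point with $U\ge u$ and
\[
\frac\nu U\ge\frac{L-\log(4/3)}{C\sqrt{L/n}}\ge c\sqrt{nL}.
\]
So $K_n(u)\ge c\bar u\sqrt{nL}$. For $u\ge1/2$, use $\log(1-U)$ and decreasing $\gamma$.

Next, $U(\mathbb Z^n,\gamma)=U(\mathbb Z,\gamma)$ satisfies
\[
\log\frac1U\sim\frac\gamma8\quad(\gamma\to\infty),\qquad\log\frac1{1-U}\sim\frac{4\pi^2}\gamma\quad(\gamma\to0).
\]
The first relation follows from nearest-point decoding and, conversely, from revealing the pair $\{2j,2j+1\}$ that contains the input. The second follows from Poisson summation.

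Repeat the mean value argument between $\gamma=8(1-\delta)L$ and $\gamma=8(1+\delta^2)L$. For $u\ge1/2$, use instead $4\pi^2/\gamma=(1-\delta)L$ and $(1+\delta^2)L$. As $L\to\infty$ we get, uniformly in $n$,
\[
\frac{K_n(u)}{\bar uL}\ge\frac{\delta-o(1)}{\log\frac{1+\delta^2}{1-\delta}}.
\]
Letting $\delta\downarrow0$ proves the last assertion of the theorem. For bounded $L$ we have $L\le C\sqrt{nL}$, so the two lower bounds together prove \eqref{eq:main}.

\subsection{Proof of Theorem~\ref{thm:sphere}}\label{sec:pf2}
The function $I$ is concave, because $I'(u)=(r-n-2)/2$, and $I(0)=0$. For $\gamma\le\snr_0$ put $V=(\gamma/\snr_0)^2U$. Proposition~\ref{prop:low} gives
\[
-\gamma V'\le(\gamma/\snr_0)^2I(U)\le I(V).
\]
In terms of $r=Q_{n+2}^{-1}(V)$ this is $\gamma r'\le r$. Hence $r(\snr)\ge\theta r(\snr_0)$, which is \eqref{eq:sphere}.

Since $Q_{n+2}(n\rho)=e^{-n\mathsf E(\rho)+o(n)}$ for $\rho>1$, the upper bound in \eqref{eq:ld} follows. For the lower bound fix a small $\delta>0$ and rescale so that $\snr_0=\rho+\delta$. By \eqref{eq:polt} and \eqref{eq:soft} in Appendix~\ref{app:lattice}, for large $n$ some input has $U(\rho+\delta)\le e^{-n\mathsf E(\rho)}$ and $U(1-\delta)\ge1/2$. Applying \eqref{eq:sphere} to the two SNRs $1-\delta<\snr$ forces
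\[
Q_{n+2}^{-1}\big(U(\snr)\big)\le(1+o(1))\,n\,\theta(\rho+\delta)/(1-\delta).
\]
Let $n\to\infty$ and then $\delta\downarrow0$.

\subsection{Proof of Theorem~\ref{thm:scalar}}\label{sec:pf5}
We may assume $\E X=0$. Let $\mu$ be the law of $\sqrt\gamma X$, with variance $\sigma^2\le\gamma$. Let $Z'$ be a conditionally independent copy of $Z$ given $Y$, and put $N=Z-Z'$. Then $\E N^2=2U$.

With $a_j=p^{(j)}/p$, the first three conditional moments of $Z$ are $-a_1$, $1+a_2$ and $-a_3-3a_1$. Integration by parts gives $\E[a_1a_3]=-\E w^2+\E[wm^2]$. Thus, by \eqref{eq:id1},
\[
\tfrac12\E[N^2ZZ']=\E\big[a_1a_3+3a_1^2-(1+a_2)^2\big]=-2\nu-U.
\]
Since $-ZZ'\le N^2/4$, Jensen's inequality with the weight $N^2/(2U)$ gives
\begin{equation}\label{eq:jensen}
\frac\nu U+\frac12\le\frac{\E N^4}{16U}\le\log\frac{\E[N^2e^{N^2/8}]}{2U}.
\end{equation}

We bound the last expectation by an area. The function $\psi_y(x)=\sqrt{\phi(y-x)/p(y)}$ is a unit vector in $L^2(\mu)$. Put $b(y)=\int\psi_y\,d\mu$ and $a(y)=\sigma^{-1}\int x\psi_y\,d\mu$. Because $e^{(x-x')^2/8}\sqrt{\phi(y-x)\phi(y-x')}\le\phi(0)$,
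\begin{align*}
\tfrac12\E[N^2e^{N^2/8}]&\le\frac{\phi(0)}2\iiint(x-x')^2\psi_y(x)\psi_y(x')\,\mu(dx)\mu(dx')\,dy\\
&=2\sigma\phi(0)\int(a'b-ab')\,dy.
\end{align*}
The equality holds for each $y$, since $\partial_y\log\psi_y(x)-x/2$ does not depend on $x$. In particular, the point $(b,a)$ turns monotonically about the origin within the half-plane $b>0$. It stays in the compact convex set
\[
\mathcal K=\Big\{\Big(\int\psi\,d\mu,\ \sigma^{-1}\!\int x\psi\,d\mu\Big):\ \psi\ge0,\ \|\psi\|_{L^2(\mu)}\le1\Big\},
\]
which contains the origin. Therefore $\int(a'b-ab')\,dy\le2\,\mathrm{area}(\mathcal K)$.

The support function of $\mathcal K$ is $h(t)=\|(\cos t+\sigma^{-1}x\sin t)^+\|_{L^2(\mu)}$. For $0\le t\le\pi$ the point $(h(t),h(t+\pi))$ moves along the unit circle from $(1,0)$ to $(0,1)$. So $\int_0^{2\pi}h^2=\pi$, and $\int_0^{2\pi}h'^2\ge\pi/4$ by Cauchy--Schwarz. The area formula for planar convex sets gives
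\[
\mathrm{area}(\mathcal K)=\tfrac12\int_0^{2\pi}(h^2-h'^2)\le\tfrac{3\pi}8.
\]
Hence $\frac12\E[N^2e^{N^2/8}]\le\sqrt{9\pi\gamma/8}$. With $F(\gamma)=\log(\sqrt{9\pi\gamma/8}/U)$, inequality \eqref{eq:jensen} gives $\gamma F'\le F$. Thus $F(\snr)\ge\theta F(\snr_0)$, which is \eqref{eq:scalar}.

\section{Conclusion}
The constant in the D-bound can be replaced by a function of the MMSE that has the optimal order in every dimension and at every level. For the max-MMSE problem we obtained the order of the transition width and the exact behavior at small disturbance. Three points remain open here: the best constants in Theorems~\ref{thm:slope} and~\ref{thm:width}, the form of Theorem~\ref{thm:width} as $\snr\to0$, and whether the factor $9/8$ can be removed from \eqref{eq:scalar}.

\appendices
\section{Proof of Proposition~\ref{prop:high}}\label{app:high}
We show that the norms of successive derivatives of $p$ are almost log-convex in the order of differentiation. Define
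\[
a_{2i}=\frac{\Delta^ip}p,\qquad a_{2i+1}=\frac{\nabla\Delta^ip}p,\qquad\alpha_j=\|a_j(\Y)\|_2>0,
\]
so that $\alpha_1^2=J$ and $\alpha_2^2=\E w^2$. By the heat equation, the likelihood ratio of $\mathcal N(\mathbf 0,(1+z)\mathbf I)$ to $\mathcal N(\mathbf 0,\mathbf I)$ is
\[
G_z=(1+z)^{-n/2}\exp\frac{zS}{2(1+z)}=\sum_{i\ge0}\frac{(z/2)^i}{i!}\,h_i,\qquad h_i=\frac{\Delta^i\phi}\phi(\Z).
\]
We have $a_{2i}=\E[h_i|\Y]$. For complex $|z|<1$, a Gaussian integral gives
\begin{equation}\label{eq:G}
\|G_z\|_2^2=(1-|z|^2)^{-n/2}.
\end{equation}
Let $\E_*[\,\cdot\,]=\E[\,\cdot\,|m|^2]/J$, let $\|\cdot\|_*$ be the corresponding $L^2$ norm, and put $\rho_0=\frac12\min(1,\sqrt{L/n})$.

\emph{Step 1: for a sufficiently large universal multiple $B$ of $\sqrt{nL}$,}
\begin{equation}\label{eq:Gstar}
\|G_z\|_*\le e^{B|z|},\qquad|z|\le\rho_0.
\end{equation}
With $\lambda=\mathrm{Re}\frac z{1+z}$ we have $|G_z|^2\le e^{\lambda(S-n)+2n|z|^2}$. Here $|\lambda|\le2|z|$ and $2n|z|\le\sqrt{nL}$. The function $\Psi(\lambda)=\log\E_*e^{\lambda(S-n)}$ is convex and vanishes at zero. It is therefore enough to prove $\Psi(\lambda)\le C\sqrt{nL}\,|\lambda|$ at $\lambda=-2\rho_0$ and at $\lambda=\rho_0/(1+\rho_0)\le1/3$.

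If $L\le n$, H\"older's inequality gives
\[
\E[|m|^2e^{\lambda(S-n)}]\le\|S\|_5\,\|e^{\lambda(S-n)}\|_{5/4}\le Cne^{Cn\lambda^2}.
\]
At both points $|\lambda|\asymp\sqrt{L/n}$, so $\Psi(\lambda)\le CL$, as required.

If $L>n$, the two points are $-1$ and $1/3$. Since $S\ge0$, we have $\Psi(-1)\le n$. For the other point, let $g(y)=\min(|m(y)|,R)$ with $R^2=CL$. For every shift $x$,
\[
\int\big(\sqrt{p(y-x)}-\sqrt{p(y)}\big)^2dy\le\tfrac14|x|^2J,
\]
and hence $\int g(y)^2p(y-x)\,dy\le2J+\frac12R^2|x|^2J$. Averaging over $x\sim\mathcal N(\mathbf 0,2\mathbf I)$ gives
\[
3^{-n/2}\,\E[e^{S/3}g(\Y)^2]\le(2+nR^2)J.
\]
If the constant in $R$ is large enough, \eqref{eq:tail} also gives
\[
\E\big[|m|^2e^{S/3};|m|>R\big]\le\|S\|_{10}\,\|e^{S/3}\|_{5/4}\,\Prob[|m|>R]^{1/10}\le J.
\]
So $\Psi(1/3)\le C(n+\log L)\le C\sqrt{nL}$. This proves \eqref{eq:Gstar}.

\emph{Step 2: the error terms are summable.} Put
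\[
e_i=\|h_i\|_*,\qquad\kappa=L+A\sqrt{nL},\qquad k=\lfloor\rho_0\kappa\rfloor,
\]
where $A$ is a large universal constant. In particular $\kappa\ge10B$ and $k\ge1$.

For $1\le i\le k$, apply Cauchy's estimate to \eqref{eq:Gstar} at the radius $\rho=\min(\rho_0,i/(10B))$. Using $i!\le e\sqrt i\,(i/e)^i$, we get
\[
e_i\kappa^{-i}\le e\sqrt i\,(2e^{-0.9})^i\Big(\frac i{\rho\kappa}\Big)^i.
\]
Now $2e^{-0.9}<1$. Also $i/(\rho\kappa)\le\min(1,10iB/\kappa)$, because $1/\rho_0\le10B$. Thus
\begin{equation}\label{eq:sum}
\sum_{i=1}^ke_i\kappa^{-i}\le C_1B/\kappa
\end{equation}
with a universal $C_1$. Conditional Jensen gives $\|a_{2i}a_1\|_2\le e_i\alpha_1$. In particular $|\E[w|m|^2]|\le e_1J\le C_1BJ$, which is the second assertion.

\emph{Step 3: almost log-convexity.} For $i\ge1$, integration by parts gives
\[
\alpha_{2i}^2=-\E\langle a_{2i-1},\,a_{2i+1}-a_{2i}a_1\rangle,\qquad
\alpha_{2i+1}^2=-\E\big[a_{2i}\big(a_{2i+2}-\langle a_{2i+1},a_1\rangle\big)\big].
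\]
By Cauchy--Schwarz, the ratios $r_j=\alpha_j/\alpha_{j-1}$ satisfy
\[
r_{j+1}\ge r_j-e_i\,\alpha_1/\alpha_{2i},\qquad j\in\{2i,2i+1\}.
\]
Suppose that $r_2\ge\sqrt\kappa\,(1+2C_1B/\kappa)$. As long as $r_2,\dots,r_{2i}\ge\sqrt\kappa$, we have $\alpha_1/\alpha_{2i}\le\kappa^{1/2-i}$. Induction and \eqref{eq:sum} then give $r_j\ge\sqrt\kappa$ for $2\le j\le2k$. Hence $\alpha_{2k}^2\ge\kappa^{2k-1}J$.

On the other hand, \eqref{eq:G} gives $\alpha_{2k}\le k!\,(2/\rho)^k(1-\rho^2)^{-n/4}$ for every $0<\rho<1$. Choose $\rho=2\rho_0e^{-\eta}$ with $\eta=\frac12\min(1,\sqrt{n/L})$. Comparing the two bounds,
\begin{equation}\label{eq:contra}
ne^{-L}\le e^2k\kappa\,e^{-2k(1-\eta)}(1-\rho^2)^{-n/2}.
\end{equation}

If $L\le n$, then $(1-\rho^2)^{-n/2}\le e^L$, $\kappa\le(A+1)n$ and $k\ge AL/2-1$. Since $ke^{-k/2}\le1$, \eqref{eq:contra} implies
\[
1\le e^3(A+1)\,e^{(2-A/4)L}.
\]
If $L>n$, then $(1-\rho^2)^{-n/2}\le e^{\sqrt{nL}/2}$, $k\kappa\le(A+1)^2e^{2\sqrt L}$ and $2k(1-\eta)\ge L+\frac{A-1}2\sqrt{nL}-2$. So \eqref{eq:contra} implies
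\[
1\le e^4(A+1)^2\,e^{(3-A/2)\sqrt{nL}}.
\]
Both inequalities are false for a large universal $A$, because $L\ge\log2$. We conclude that
\[
\E w^2/J=r_2^2\le\kappa(1+2C_1B/\kappa)^2\le L+C\sqrt{nL}.
\]

\section{Proof of Proposition~\ref{prop:lattice}}\label{app:lattice}
The proof combines three standard tools: Poltyrev's random lattice bound~\cite{Pol}, the truncation used in channel resolvability~\cite{Hay}, and Fourier smoothing~\cite{MR}.

For $n\ge2$, let $\Lambda$ be a Haar-random lattice of covolume $(2\pi e)^{n/2}$. Siegel's theorem~\cite{Sie} states that $\E\sum_{x\in\Lambda\setminus0}g(x)=(2\pi e)^{-n/2}\int g$ for integrable $g$. The dual lattice $\Lambda^*$ is also Haar-random, and a ball of radius $r$ has volume at most $(2\pi er^2/n)^{n/2}$. Hence, with probability at least $0.9$, both $\Lambda$ and $2\pi\Lambda^*$ have minimum distance at least $\sqrt n/30$.

\emph{The range $t\le\log2$.} Estimate $\Z$ by a shortest vector in its coset modulo $\sqrt\gamma\Lambda$. The squared error is at most $4S$. Let $1\le\gamma\le2$ and $\lambda=\frac{\gamma-1}{2\gamma}\le\frac1{2\gamma}$. Given $\Z$, the probability of an error is at most
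\[
\min\big(1,(S/n\gamma)^{n/2}\big)\le e^{\lambda(S-n\gamma)}.
\]
Integration gives
\begin{equation}\label{eq:polt}
\E\,U(\Lambda,\gamma)\le4\gamma\,e^{-n\mathsf E(\gamma)},\qquad1\le\gamma\le2.
\end{equation}

Now let $\gamma=e^{-t}$, so that $\sqrt\gamma\Lambda$ has covolume $V=(2\pi e\gamma)^{n/2}$. Put $g(z)=z\phi(z)\mathbf 1\{|z|^2\ge n(1-t/2)\}$, and let $F$ be its periodization over $\sqrt\gamma\Lambda$. With integrals of $F$ taken over a fundamental domain,
\[
\|m_\Lambda\|_1\le\E\big[|\Z|;\,S<n(1-t/2)\big]+\int|F|\le\sqrt n\,e^{-nt^2/16}+\Big(V\!\int|F|^2\Big)^{1/2}.
\]
Since $\int g=0$, Siegel's theorem applied to the autocorrelation of $g$ gives
\[
V\,\E\int|F|^2=V\int|g|^2\le ne^{-nt/4}.
\]
Finally, $\|m_\Lambda\|_2^2\le\|m_\Lambda\|_1^{2/3}\|\Z\|_4^{4/3}$. Therefore
\begin{equation}\label{eq:soft}
\E\big[1-U(\Lambda,e^{-t})\big]\le Ce^{-cnt^2},\qquad0\le t\le\log2.
\end{equation}

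\emph{The range $t\ge t_*$, with $t_*$ a large universal constant.} Take a lattice with the two minimum distances above. At $\gamma=e^t$ an error requires $S\ge cne^t$, so $U(\Lambda,e^t)\le Ce^{-cne^t}$.

At $\gamma=e^{-t}$ the periodized Gaussian is proportional to $\sum_\xi e^{-|\xi|^2/2}\cos\langle\xi,y\rangle$, where $\xi$ runs over $2\pi e^{t/2}\Lambda^*$. This lattice has minimum distance $d\ge\sqrt{ne^t}/30$, and it has at most $(2j+1)^n$ points of norm at most $jd$. Thus
\[
\sum_{\xi\ne0}(1+|\xi|)e^{-|\xi|^2/2}\le Ce^{-cne^t}\le\tfrac12,
\]
and $|m_\Lambda|\le Ce^{-cne^t}$ everywhere.

The range $\log2\le t\le t_*$ follows from $t=\log2$ and the monotonicity of $\gamma/U$ and $\gamma(1-U)$. Using Markov's inequality in \eqref{eq:polt} and \eqref{eq:soft}, we obtain for each $t$ a lattice with
\[
\max\big\{U(\Lambda,e^t),\,1-U(\Lambda,e^{-t})\big\}\le C\exp\big(-cn(e^{t/2}-1)^2\big).
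\]
The right side is at most $\eps$ for $t\ge C\omega_n(\eps)$. If $n=1$, this condition forces $t\ge t_*$, and the minimum distance argument applies to $\Lambda=\mathbb Z$.

\section{Proof of Theorem~\ref{thm:width}}\label{app:width}
The converse rests on the fact that closeness to the Gaussian MMSE persists at slightly higher SNR.

\begin{prop}\label{prop:propagate}
There are universal $c_0\in(0,1)$ and $L_*\ge1/c_0$ with the following property. Suppose that $\E|\X|^2\le n$, $\gamma\ge1$, $L\ge L_*$ and $1-D(\X,\gamma)\le e^{-L}$. Then $1-D(\X,\gamma')\le e^{-c_0L}$ whenever
\[
0\le\log(\gamma'/\gamma)\le c_0\min(1,\sqrt{L/n}).
\]
\end{prop}
\begin{IEEEproof}
Write $\eps=e^{-L}$, $P=\E|\X|^2/n$ and $\tilde\X=\sqrt\gamma\,\X$. For real $|z|\le1/4$, the observation $\Y_z=\tilde\X+\sqrt{1+z}\,\Z$ has SNR $\gamma_z=\gamma/(1+z)$. Put
\[
R_z=\tilde\X-\frac{\gamma\Y_z}{\gamma+1+z},\qquad b_z=\E[R_z|\Y_z].
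\]
By orthogonality,
\begin{equation}\label{eq:def}
1-D(\X,\gamma_z)=\frac{1+\gamma_z}{n\gamma}\|b_z\|_2^2+\frac{1-P}{1+\gamma_z}.
\end{equation}
For $z\ge0$ the left side is at most $2\eps$ by the SCPP, so $\|b_z\|_2^2\le Cn\eps$. The last term of \eqref{eq:def} is at most $2\eps$ for all $|z|\le1/4$.

Fix a vector field $h$ with $|h|\le1$. With $G_z$ as in Appendix~\ref{app:high},
\[
\Phi(z):=\frac{\E\langle R_z,h(\Y_z)\rangle}{\sqrt n}
=\frac1{\sqrt n}\,\E\Big[G_z\Big\langle\frac{(1+z)\tilde\X-\gamma\Z}{\gamma+1+z},h(\Y_0)\Big\rangle\Big].
\]
The right side is holomorphic near the disc $|z|\le\rho:=c_1\min(1,\sqrt{L/n})$, where $c_1\le1/4$. By \eqref{eq:G}, $|\Phi|\le Ce^{c_1^2L}$ on this disc. On $[0,\rho]$ we have $|\Phi|\le C\sqrt\eps$.

The two-constants theorem~\cite{Ran} states that bounds $M$ on the disc and $\delta\le M$ on $[0,\rho]$ imply the bound $\delta^\eta M^{1-\eta}$ on $[-\rho/2,0]$. Here $\eta\in(0,1)$ is a universal lower bound on the harmonic measure of the slit. Choose $c_1^2\le\eta/4$ and take the supremum over $h$. This gives
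\[
\|b_z\|_1\le C\sqrt n\,\eps^{\eta/4},\qquad-\rho/2\le z\le0.
\]

It remains to pass to $L^2$. Since $b_0=\Y_0/(1+\gamma)-m$, we have $|R_z|\le C(|b_0|+|m|+|\Z|)$. By \eqref{eq:tail}, for a large universal $A$,
\[
\E\big[|R_z|^2;\,|R_z|>A\sqrt{n+L}\big]\le Cn\eps.
\]
Splitting $\|b_z\|_2^2=\E\langle b_z,R_z\rangle$ at this threshold gives $\|b_z\|_2^2\le C\sqrt{n+L}\,\|b_z\|_1+Cn\eps$. By \eqref{eq:def}, $1-D(\X,\gamma_z)\le C\sqrt{1+L}\,\eps^{\eta/4}$ for $-\rho/2\le z\le0$. The claim follows for small $c_0$ and large $L_*$.
\end{IEEEproof}

\emph{Proof of \eqref{eq:wconv}.} Let $\X$ satisfy \eqref{eq:constraints} and $D(\X,\snr)\ge1-\eps_1$. Put $t=\log(\snr_0/\snr)$ and $L_j=\log(1/\eps_j)$. Then $U(\snr)\ge3/8$ and $U(\snr_0)\le\eps_0$, so Theorem~\ref{thm:slope} gives
\[
t\ge\int_{\log(8/3)}^{L_0}\frac{dL}{L+C\sqrt{nL}}\ge c\,\omega_n(\eps_0).
\]
If $L_1<L_*$, this also gives $t\ge c\,\omega_n(\eps_1)$.

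If $L_1\ge L_*$, recall that $1-D(\snr_0)\ge3/4$. One application of Proposition~\ref{prop:propagate} gives $t\ge c_0\min(1,\sqrt{L_1/n})$. Repeated application gives $t\ge c_0j$ whenever $c_0^{j-1}L_1\ge nL_*$. So again $t\ge c\,\omega_n(\eps_1)$. Since $\omega_n(\eps_0\eps_1)\le\omega_n(\eps_0)+\omega_n(\eps_1)$, this proves \eqref{eq:wconv}.

\emph{Proof of \eqref{eq:wach}.} We use a discrete Gaussian on a random lattice coset, as in~\cite{CDL}. Put $a=1+5/\sqrt n$, $\gamma_1=\snr_0/a$ and $\eps=c(\eps_0\eps_1)^2$. Under the hypothesis of \eqref{eq:wach},
\[
\log\frac{1+\gamma_1}{1+\snr}\ge\tfrac12(t-\log a)\ge\tfrac t4.
\]
After scaling, Proposition~\ref{prop:lattice} gives a lattice with $U(\Lambda,1+\gamma_1)\le\eps$ and $U(\Lambda,1+\snr)\ge1-\eps$.

Let $\mathbf G\sim\mathcal N(\mathbf 0,\mathbf I)$ and $\Xi=\mathbf G\bmod\Lambda$. Let $\X_\xi$ have the law of $\mathbf G$ given $\Xi=\xi$, with power $P_\xi=\E|\X_\xi|^2/n$. Given the channel output alone, $\mathbf G$ is Gaussian with covariance $\mathbf I/(1+\gamma)$. Hence
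\[
\E\,D(\X_\Xi,\gamma)=U(\Lambda,1+\gamma).
\]
Also, $P_\Xi$ has mean $1$ and variance at most $2/n$. The linear MMSE bound gives
\[
\delta_\xi:=1+\frac{P_\xi-1}{1+\snr}-D(\X_\xi,\snr)\ge\frac{\snr\,(P_\xi-1)^2}{(1+\snr)(1+\snr P_\xi)}\ge0,
\]
and $\E\delta_\Xi\le\eps$. By Markov's and Chebyshev's inequalities, some $\xi$ has $P_\xi\le a$, $\delta_\xi\le4\eps$ and $D(\X_\xi,\gamma_1)\le4\eps$. For this $\xi$,
\[
|P_\xi-1|\le C\sqrt\eps\,(1+\snr),\qquad D(\X_\xi,\snr)\ge1-C\sqrt\eps.
\]

Set $b=\max(1,P_\xi)\le a\le6$ and $\X=\X_\xi/\sqrt b$. Then $\E|\X|^2\le n$ and
\[
\mmse(\X,\snr_0)\le\mmse(\X_\xi,\gamma_1)\le\frac{24\eps}{1+\snr_0}.
\]
By \eqref{eq:scpp},
\[
\frac1{\mmse(\X,\snr)}-\snr\le b\Big(\frac1{\mmse(\X_\xi,\snr)}-\snr\Big)\le1+C\sqrt\eps\,(1+\snr).
\]
If the constant in $\eps$ is small, $\X$ satisfies \eqref{eq:constraints} and $D(\X,\snr)\ge1-\eps_1$.

\section{Proof of Theorem~\ref{thm:kiss}}\label{app:kiss}
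Let $\mu$ be the law of $\sqrt{\snr_0}\,\X$, and put
\[
P=n\,\snr_0,\qquad\eps=\frac{P\beta}{1+\beta\snr_0},\qquad L=\log\frac1\eps.
\]
Here constants and $o(1)$ terms may depend on $n,\theta,P$, but not on $\mu$. Let $\phi_\gamma$ be the density of $\mathcal N(\mathbf 0,\mathbf I/\gamma)$. The unnormalized Bayes risk is
\begin{equation}\label{eq:pair}
\cE(\gamma)=\frac12\iiint|x-x'|^2\,\frac{\phi_\gamma(y-x)\phi_\gamma(y-x')}{(\mu*\phi_\gamma)(y)}\,dy\,\mu(dx)\mu(dx').
\end{equation}
For any finite measure, this is the minimum over estimators of a nonnegative risk that is linear in the measure. The constraints are $\int|x|^2d\mu\le P$ and $\cE(1)\le\eps$, and the objective is $\cE(\theta)/P$. We must show that
\begin{equation}\label{eq:goal}
\sup\cE(\theta)=(1+o(1))\,\theta^{-1/2}(\pi\tau_nP/2)^{(1-\theta)/2}\eps^\theta.
\end{equation}
Below, $\gamma\in\{\theta,1\}$.

\emph{Step 1: pair estimates.} Consider a partition into cells of diameter at most $3/L$, such that a ball of radius $r\ge1$ meets at most $(CrL)^n$ cells. Let the cells of positive mass have masses $p_i$ and centroids $x_i$, and put $d_{ij}=|x_i-x_j|$. Let $W_{ij}$ be the mean of $|x-x'|^2$ for independent draws from cells $i$ and $j$. Then $d_{ij}^2\le W_{ij}\le d_{ij}^2+18/L^2$.

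Put $f_i=p_i\phi_\gamma(\cdot-x_i)$ and $\ell_{ij}=\log(p_i/p_j)$. Integrating out the directions orthogonal to $x_i-x_j$ gives
\begin{align}
T_{ij}(\gamma):=\int\frac{f_if_j}{f_i+f_j}
&=\sqrt{p_ip_j}\,e^{-\gamma d_{ij}^2/8}\int_{\mathbb R}\frac{\phi(t)\,dt}{2\cosh\frac{\sqrt\gamma d_{ij}t+\ell_{ij}}2}\notag\\
&\le\sqrt{\frac\pi{2\gamma}}\,\frac{\sqrt{p_ip_j}}{d_{ij}}\,e^{-\gamma d_{ij}^2/8}.\label{eq:T}
\end{align}

Let $R=A\sqrt L$ with $A$ large, and call two cells \emph{near} if $d_{ij}\le3R$. Each cell is near at most $L^{O(1)}$ cells. For $x$ in cell $i$ and $|y-x_i|\le5R$, we have $\phi_\gamma(y-x)=(1+o(1))\phi_\gamma(y-x_i)$. By a Gaussian tail bound, the region $\max(|y-x|,|y-x'|)>R$ contributes at most $\eps^2$ to \eqref{eq:pair}. Keeping only cells $i$ and $j$ in the denominator gives
\begin{equation}\label{eq:upper}
\cE(\gamma)\le\eps^2+(1+o(1))\Big(\sum_iW_{ii}p_i+\sum_{i<j\text{ near}}W_{ij}T_{ij}(\gamma)\Big).
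\end{equation}

For a near pair with $p_i\ge p_j$, put $s=\min(1,\frac12+\ell_{ij}/d_{ij}^2)$, with $s=1$ if $d_{ij}=0$. Define
\[
c_{ij}=c_{ji}=p_i^{1-s}p_j^s\,e^{-s(1-s)d_{ij}^2/2}.
\]
Since $f_if_j/(f_i+f_j)\le f_i^{1-s}f_j^s$ and $s\ge1/2$,
\begin{equation}\label{eq:chernoff}
T_{ij}(\theta)\le c_{ij}^\theta\,(p_ip_j)^{(1-\theta)/2}.
\end{equation}

For $\gamma=1$ and $y=x_i+s(x_j-x_i)$, we have $\min(f_i,f_j)=(2\pi)^{-n/2}c_{ij}$. Integrating over the ball of radius $1/L$ about this point shows that the restriction of $\mu$ to cells $i,j$ has Bayes risk at least $L^{-O(1)}W_{ij}c_{ij}$. This includes the case $i=j$. Apply the estimator that is optimal for $\mu$ to each of these restrictions and sum. Each cell is counted at most $L^{O(1)}$ times, so
\begin{equation}\label{eq:budget}
\sum_{i\le j\text{ near}}W_{ij}c_{ij}\le L^{O(1)}\eps.
\end{equation}

\emph{Step 2: the heavy cells form a packing.} Start with cubes of diameter $1/L$. Call a cell \emph{heavy} if $p_i\ge\eta:=e^{-L^{1/3}}$, and \emph{light} otherwise. For two near heavy cubes, \eqref{eq:budget} gives $d_{ij}^2e^{-d_{ij}^2/8}\le L^{O(1)}\eps/\eta$. So any two heavy cubes satisfy
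\[
d_{ij}\le\eps^{1/3}\qquad\text{or}\qquad d_{ij}^2\ge8L-9L^{1/3}.
\]
The first alternative is therefore an equivalence relation. Merge each of its classes into one cell. Step~1 applies to the new partition, and distinct heavy cells now satisfy $d_{ij}^2\ge8L-\sqrt L$.

Call a pair of distinct heavy cells \emph{critical} if $d_{ij}^2\le8L+\sqrt L$. Summing over unordered critical pairs, define
\[
\Sigma(\gamma)=\sqrt{\frac\pi{2\gamma}}\sum_{\rm crit}\sqrt{p_ip_j}\,d_{ij}\,e^{-\gamma d_{ij}^2/8}.
\]

\emph{Step 3: only critical pairs matter.} The light cells have total mass $\lambda\le P/r^2+(CrL)^n\eta$ for every $r\ge1$. Taking $r=\eta^{-1/(n+2)}$ shows that $\lambda$ decays faster than any power of $L$.

By Cauchy--Schwarz, $\sum W_{ij}\sqrt{p_ip_j}\le L^{O(1)}\sqrt\lambda$, where the sum is over near pairs containing a light cell. By \eqref{eq:chernoff}, \eqref{eq:budget} and H\"older's inequality, these pairs contribute $o(\eps^\theta)$ to \eqref{eq:upper} at $\gamma=\theta$. The diagonal terms contribute at most $L^{O(1)}\eps$. The noncritical heavy pairs contribute at most $L^{O(1)}\eps^\theta e^{-\theta\sqrt L/8}$, by \eqref{eq:T}. Hence
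\begin{equation}\label{eq:up2}
\cE(\theta)\le(1+o(1))\,\Sigma(\theta)+o(\eps^\theta).
\end{equation}

For a lower bound, delete the light cells, which cannot increase the risk. For each critical pair, restrict $y$ in \eqref{eq:pair} to the ball of radius $L^{1/4}$ about the midpoint of $x_i$ and $x_j$. These two centroids are at squared distance $(2+o(1))L$ from the midpoint. By the parallelogram law, every other heavy cell is at squared distance at least $(6-o(1))L$. Since $p_i,p_j\ge\eta$, the denominator is $(1+o(1))(f_i+f_j)$ on the ball.

Moreover, $|\ell_{ij}|\le L^{1/3}=o(d_{ij})$. The integral in \eqref{eq:T} thus concentrates at $t=o(1)$, and its upper bound is asymptotically attained within the ball. Therefore
\begin{equation}\label{eq:low2}
\cE(\gamma)\ge(1-o(1))\,\Sigma(\gamma).
\end{equation}
In particular $\Sigma(1)\le(1+o(1))\eps$. H\"older's inequality now gives
\begin{equation}\label{eq:holder}
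\sqrt\theta\,\Sigma(\theta)\le(1+o(1))\Big(\sqrt{\tfrac\pi2}\sum_{\rm crit}\sqrt{p_ip_j}\,d_{ij}\Big)^{1-\theta}\eps^\theta.
\end{equation}

\emph{Step 4: the kissing number.} Put $d=\sqrt{8L}$. For the critical partners $j$ of a cell $i$, the vectors $(x_j-x_i)/d$ have norms $1+o(1)$ and pairwise distances at least $1-o(1)$. By compactness, there are at most $\tau_n$ of them when $\eps$ is small.

We have $\sum p_i|x_i|^2\le P$, and at most one heavy centroid lies within $d/3$ of the origin. Since $\lambda=o(1)$, some heavy cell, labeled $0$, has $p_0=1-o(1)$ and $|x_0|=O(1)$. The other heavy centroids have norm at least $(1-o(1))d$. Their total mass is therefore $q\le(1+o(1))P/d^2$. Separating the pairs that contain cell $0$,
\[
\sum_{\rm crit}\sqrt{p_ip_j}\,d_{ij}\le(1+o(1))\,d\,\big(\sqrt{\tau_nq}+\tfrac12\tau_nq\big)\le(1+o(1))\sqrt{\tau_nP}.
\]
Together with \eqref{eq:up2} and \eqref{eq:holder}, this proves the upper bound in \eqref{eq:goal}.

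\emph{Step 5: achievability.} Fix $\delta\in(0,1)$ and now define $d$ by
\[
\sqrt{\pi\tau_nP/2}\;e^{-d^2/8}=(1-\delta)\eps.
\]
Put mass $P/(\tau_nd^2)$ on each point of a kissing configuration of radius $d$, and put the remaining mass at the origin. The power constraint holds with equality.

The derivations of \eqref{eq:T}, \eqref{eq:upper} and \eqref{eq:low2} apply with one atom in each cell. All atoms are heavy, $W_{ii}=0$, and the pairs containing the origin are critical. The other pairs contribute $O(d^{-1}e^{-\gamma d^2/8})$. Hence
\[
\cE(\gamma)=(1+o(1))\sqrt{\frac{\pi\tau_nP}{2\gamma}}\,e^{-\gamma d^2/8},\qquad\gamma\in\{\theta,1\}.
\]
This input is feasible for small $\eps$, and it attains \eqref{eq:goal} up to the factor $(1-\delta)^\theta$. Letting $\delta\downarrow0$ completes the proof.

\end{document}
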